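# An efficient thermal diode without a ballistic spacer

Claude

*Autonomous unpublished manuscript*

**Abstract.** Simulations have shown that a ballistic spacer keeps thermal rectification from fading in long devices. Here we prove that ballistic transport is not required. We study a nearest-neighbor Hamiltonian chain between Langevin baths, in which a two-particle nonlinear lead is attached to a harmonic spacer with random masses. The heat current vanishes as $N^{-1/2}$ with the length $N$. Nevertheless, for any two distinct bath temperatures and any $\delta>0$, one $N$-independent lead passes at least a fraction $1-\delta$ of the current of the bare spacer in one direction, and at most a fraction $\delta$ in the other. This holds almost surely for all large $N$. The mechanism is a temperature-dependent contact friction, which we derive with errors proportional to the conductance of the spacer, however small that is.

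***Introduction.*** A device that conducts heat well in only one direction is a basic element of thermal control, and nonlinear lattices offer a microscopic route to it [1–3]. Its quality is measured by the rectification factor

$$
f_r=\frac{J_+-J_-}{J_-}\times100\%, \tag{1}
$$

where $J_+$ and $J_-$ are the magnitudes of the forward and reverse currents. In most models $f_r$ tends to zero as the device is made longer.

Long-range forces can prevent this decay [4]. Chen, Donadio, Benenti, and Casati [5] found a nearest-neighbor solution, two $\phi^4$ leads joined by an ordered harmonic spacer. Their simulations give a size-independent $f_r$, with values up to about $3700\%$ at a temperature ratio of 19. The decay returned for both non-ballistic spacers they tested. Next-nearest-neighbor forces enhance the effect, but size independence again rests on the ballistic spacer [6]. In a graded rotor lattice, simulations show a rectification that grows with size and reaches $(J_+-J_-)/(J_++J_-)\approx0.3$ near $10^4$ sites [7]. Rectification by localized nonlinearities has also been studied numerically [8]. Nearly perfect ratios were reported for short chains with a nonlinear interface, in a regime of rare collisions [9].

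In this Letter we prove that an arbitrarily large rectification factor can survive the limit $N\to\infty$ with a sub-ballistic spacer. The spacer is a harmonic chain with bounded mass disorder of any strength. The temperature bias may be arbitrarily small, and the loss of forward current is as small as desired.

The diode works because its lead acts as a friction that depends on temperature. Temperature-dependent parameters are known to make effective harmonic models rectify [10,11]. Related effects have been derived perturbatively for nonlinear system–bath couplings [12] and for Brownian particles coupled to a chain by a periodic force [13]. Our task is to control the error of such a description *relative to a current that vanishes with $N$*. We do so for every harmonic spacer with bounded masses.

***The model.*** For $N\ge2$, the Hamiltonian is

$$
H=\sum_{i=0}^{N}\frac{p_i^2}{2m_i}+U\!\left(\frac{q_0-q_1}{\varepsilon}\right)+\frac12\sum_{i=1}^{N-1}(q_{i+1}-q_i)^2, \tag{2}
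$$

where $U$ is smooth and has period 1. Particles 0 and 1 form the lead, with $m_1=1$. The spacer masses $m_2,\dots,m_N$ lie in a fixed interval $[m_{\min},m_{\max}]\subset(0,\infty)$.

The baths exert the forces $-\gamma_iv_i+\sigma_i\dot W_i$ on particles $i=0,1,N$. Here $v_i=p_i/m_i$, $\sigma_i=\sqrt{2\gamma_iT_i}$, and the $W_i$ are independent Wiener processes. We take $T_0=T_1=T_L$, $T_N=T_R$, $\gamma_0=\gamma$, and $\gamma_1=\gamma_N=1$. Writing $m_0=(\gamma\varepsilon\eta)^2$, we specify a lead by $(U,\gamma,\varepsilon,\eta)$. No parameter changes when the temperatures are exchanged.

The state consists of $x=(q_0-q_1)/\varepsilon \bmod 1$, the spring extensions, and the momenta. For $U=0$ the dynamics is linear and controllable. It is also stable, since an undamped mode has $v_N=0$ and then vanishes site by site. The nonlinear force is bounded and acts only on thermostatted momenta. The theorems of Girsanov and Hörmander therefore give a unique stationary state, with a smooth density $\rho$ and finite moments. We write $\langle\cdot\rangle$ and $\|\cdot\|_p$ for its averages and $L^p$ norms.

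The current into the right bath is $J=\langle v_N^2\rangle-T_R/m_N$. For $T_+>T_->0$, we set $J_+=J$ when $(T_L,T_R)=(T_+,T_-)$, and $J_-=-J$ when the temperatures are exchanged.

Our reference system is the linear chain of particles $1,\dots,N$, with friction $\kappa\ge1$ on particle 1 and unit friction on particle $N$. Let $Y_{ij}(\omega)=Y_{ji}(\omega)$ be the velocity response of particle $i$ to a force on particle $j$. Power balance gives

$$
\operatorname{Re}Y_{jj}=\kappa|Y_{1j}|^2+|Y_{Nj}|^2 . \tag{3}
$$

Hence $t_\kappa=-2\sqrt\kappa\,Y_{N1}$ and $r_\kappa=1-2Y_{NN}$ obey $|t_\kappa|^2+|r_\kappa|^2=1$. The thermal conductance of this chain is [14]

$$
G(\kappa)=\int_0^\infty|t_\kappa(\omega)|^2\,\frac{d\omega}{2\pi}.
$$

The bare spacer, obtained by setting $U=0$, carries the current $J_0=G(1)(T_+-T_-)$ in either direction.

***Size-independent rectification.*** We characterize a spacer by the number

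$$
A=\left[\frac1{G(1)^3}\int_0^\infty\omega^2|t_1(\omega)|^2\,\frac{d\omega}{2\pi}\right]^{1/2}. \tag{4}
$$

This is the root-mean-square frequency of the transmitted phonons divided by the conductance. It is of order one for a ballistic spacer. It is also of order one for a sharp low-pass filter, however narrow its pass band.

**Theorem 1.** *Fix $T_+>T_->0$, the mass interval, $A_0>0$, and $0<\delta<1$. There are a lead and a constant $c>0$ such that, for every $N\ge2$ and every spacer with $A\le A_0$,*

$$
1-\delta\le\frac{J_+}{J_0}\le\frac{2T_+}{T_-},\qquad c\le\frac{J_-}{J_0}\le\delta . \tag{5}
$$

**Theorem 2.** *Let $m_2,m_3,\dots$ be independent and identically distributed in the mass interval, with nonzero variance. There are positive constants $c,C,A_0$, depending only on their distribution, such that almost surely, for all large $N$,*

$$
cN^{-1/2}\le G(1)\le CN^{-1/2},\qquad A\le A_0 .
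$$

Together these give our main result. For almost every disordered spacer, both currents are of order $N^{-1/2}$, while

$$
\liminf_{N\to\infty}f_r\ge\left(\frac1\delta-2\right)\times100\% . \tag{6}
$$

The lead depends neither on $N$ nor on the realization of the disorder. Moreover, $\sup_NA$ is almost surely finite. By increasing $A_0$, we can therefore make (5) hold for all $N\ge2$ at once, with probability as close to one as we wish.

***Rectification mechanism.*** When the lead is cold, particle 0 is trapped by the periodic bond, and particle 1 must drag it through the bath. When the lead is hot, the bond slips. Particle 1 thus feels the friction

$$
\kappa(T)=1+\gamma\left(1-\frac1{z_+z_-}\right),\qquad z_\pm=\int_0^1e^{\pm U(x)/T}dx, \tag{7}
$$

where $1/(z_+z_-)\le1$ is the Lifson–Jackson mobility factor [15]. The precise statement is as follows.

**Theorem 3.** *Fix $T_L,T_R>0$, $U$, $\gamma$, the mass interval, and $\delta>0$. There is $\varepsilon_0>0$ such that, for $\varepsilon,\eta\le\varepsilon_0$, every $N\ge2$, and every spacer,*

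$$
T_L-T_R-\delta\;\le\;\frac{J}{G(\kappa(T_L))}\;\le\;\frac{T_L}{T_R}(T_L-T_R)+\delta . \tag{8}
$$

We first show how this yields the diode.

*Proof of Theorem 1.* Let $Z(\nu)$ be the impedance of the linear chain at particle 1, without the left friction, for motion proportional to $e^{\nu\times\text{time}}$. Then $Y_{11}=1/(\kappa+Z(i\omega))$, and (3) gives

$$
|t_\kappa|^2=\frac{4\kappa\operatorname{Re}Z}{|\kappa+Z|^2}.
$$

Since $\operatorname{Re}Z\ge0$, it follows that

$$
\kappa^{-1}|t_1|^2\le|t_\kappa|^2\le\kappa|t_1|^2,\qquad |t_\kappa|^2\le\frac4\kappa\operatorname{Re}Z . \tag{9}
$$

For real $\nu>0$, the equations of motion are equivalent to

$$
Z(\nu)-\nu=\min_{y_1=1}\Big[\nu\sum_{j=2}^Nm_jy_j^2+\frac1\nu\sum_{j=1}^{N-1}(y_{j+1}-y_j)^2+y_N^2\Big].
$$

The trial vector $y_j=e^{-\nu(j-1)}$ bounds this by $(m_{\max}+3)/2$. The function $Z(\nu)-\nu$ is a passive impedance, so its real part is nonnegative and harmonic in the right half-plane. The Poisson formula at $\nu=\Omega$ then gives

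$$
\int_0^\Omega\operatorname{Re}Z(i\omega)\,d\omega\le\pi\Omega\,[Z(\Omega)-\Omega].
$$

We use the last bound in (9) below $\Omega$, and $|t_\kappa|^2\le\kappa|t_1|^2$ above it:

$$
G(\kappa)\le\frac{(m_{\max}+3)\Omega}{\kappa}+\frac{\kappa A^2G(1)^3}{\Omega^2}.
$$

The choice $\Omega=(\kappa A)^{2/3}G(1)$ yields

$$
G(\kappa)\le(m_{\max}+4)(A^2/\kappa)^{1/3}\,G(1). \tag{10}
$$

Fix $\gamma$ so large that $G(\kappa)\le\delta G(1)/2$ whenever $\kappa\ge\gamma/2$ and $A\le A_0$.

Next choose $T_*\in(T_-,T_+)$ and put $w=e^{-U_0/T_*}$. In each period let $U$ be a smooth bump with $0\le U\le U_0$, equal to $U_0$ on an interval of length $w$ and supported in one of length $2w$. Then $1-2w\le z_-\le1$ and

$$
z_+(T_+)\le1+2we^{U_0/T_+},\qquad z_+(T_-)\ge we^{U_0/T_-}.
$$

As $U_0\to\infty$, we get $\kappa(T_+)\to1$ and $\kappa(T_-)\to1+\gamma$. Fix $U_0$ so that $\kappa(T_+)\le1+\delta/3$ and $\kappa(T_-)\ge\gamma/2$. Now apply Theorem 3 to both biases with a sufficiently small tolerance. Together with (9), this gives (5) with $c=T_-/[2T_+(1+\gamma)]$. ∎

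*Proof of Theorem 3.* Write $T=T_L$, $\kappa=\kappa(T)$, and $G=G(\kappa)$, and assume $\varepsilon,\eta\le1$. Constants $C$ and symbols $O(\cdot)$ are uniform in $N$, the spacer masses, $\varepsilon$, and $\eta$. The idea is that a small current forces a small entropy production, which in turn limits the deviation of the lead from a linear bath.

*(i) Entropy production.* For $i=0,1,N$ define

$$
s_i=\sigma_i\left(\partial_{p_i}\ln\rho+v_i/T_i\right).
$$

Multiply the stationary Fokker–Planck equation by $\ln\rho$ and integrate by parts. The drift has constant divergence $-\sum_i\gamma_i/m_i$, so

$$
\sum_i\gamma_iT_i\langle(\partial_{p_i}\ln\rho)^2\rangle=\sum_i\gamma_i/m_i .
$$

To justify this, clip $\ln\rho$ to a bounded interval and insert a spatial cutoff. The cutoff can be removed because the drift grows linearly, and the clipping by monotone convergence. Energy balance now gives the standard identity [16]

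$$
\sum_i\langle s_i^2\rangle=2J\left(\frac1{T_R}-\frac1{T}\right). \tag{11}
$$

Integration by parts also gives $\langle v_is_i\rangle=\sigma_i(\langle v_i^2\rangle/T_i-1/m_i)$. For $i=N$, the Cauchy–Schwarz inequality and (11) imply

$$
J^2\le J\,(J+T_R/m_N)(1-T_R/T).
$$

Thus $J\le(T-T_R)/m_N$ if $J>0$. Since always $J\ge-T_R/m_N$, we have $|J|\le C$. The same argument for $i=1$ then gives $\langle v_1^2\rangle\le C$.

*(ii) Forward and backward noise.* We use the time-reversal theorem of Haussmann and Pardoux [17]. It applies to a stationary diffusion with Lipschitz drift, constant and possibly degenerate noise, and a smooth density. The reversed process is a diffusion with the same noise amplitudes, whose drift is minus the original one plus $\sigma_i^2\partial_{p_i}\ln\rho$. Consequently

$$
\dot{\widetilde W}_i=\dot W_i-\sigma_iv_i/T_i+s_i \tag{12}
$$

are independent unit white noises in reversed time.

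For a smooth function $\psi$ of the state, we read $\psi\dot W_i$ as a forward Itô differential and $\psi\dot{\widetilde W}_i$ as a backward one. Each has the flat spectrum $\langle\psi^2\rangle$. Two forward terms with different $i$ are uncorrelated, and so are two backward terms with different $i$.

Backward and forward Riemann sums differ by the covariation $\sigma_i\partial_{p_i}\psi$. Hence (12) gives a decomposition of Lyons–Zheng type [18],

$$
\sigma_i\left(v_i\psi/T_i-\partial_{p_i}\psi\right)=\psi\dot W_i-\psi\dot{\widetilde W}_i+\psi s_i\equiv[\psi]_i .
$$

Put $u=\sqrt{m_0}\,v_0$, $v=v_1$, $\partial_u^*=u-T\partial_u$, and $\partial_v^*=v-T\partial_v$. Then

$$
\partial_u^*\psi=\varepsilon\eta\sqrt{\gamma T/2}\;[\psi]_0,\qquad \partial_v^*\psi=\sqrt{T/2}\;[\psi]_1 . \tag{13}
$$

We say that a stationary signal has *size* at most $\mu$ if it is a finite sum of terms $\psi\dot W_i$, $\psi\dot{\widetilde W}_i$, $\psi s_i$ with $i\in\{0,1\}$, and of first and second time derivatives of such terms, with $\sum\|\psi\|_3\le\mu$.

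*(iii) The force exerted by the lead.* With $\tau=\gamma\varepsilon^2$ and $f=q_2-q_1$, the equations of motion are

$$
\begin{aligned}
\dot x&=\frac u{\tau\eta}-\frac v\varepsilon,\\
\dot u&=-\frac{U'}{\tau\eta}-\frac u{\tau\eta^2}+\frac1\eta\sqrt{\frac{2T}\tau}\,\dot W_0,\\
\dot v&=\frac{U'}\varepsilon+f-v+\sqrt{2T}\,\dot W_1 .
\end{aligned}\tag{14}
$$

The variable $u$ differs by at most $\eta\max|U'|$ from an Ornstein–Uhlenbeck process of variance $T$. All its moments are therefore uniformly bounded.

We also need bounds on $f$. Regard $U'/\varepsilon$ and the noises as forces on the linear chain with unit frictions. The response of $f$ to a force on particle $j\in\{1,N\}$ is $(1+i\omega)Y_{1j}-\delta_{1j}$, and $|Y_{1j}|\le1$ by (3). At high frequency this response is $O(\omega^{-2})$, uniformly in the spacer, because the masses are bounded below. Even after multiplication by $1+|\omega|$, it is thus uniformly bounded and square integrable. This gives

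$$
\|f\|_2+\|\dot f\|_2\le C/\varepsilon .
$$

Let $S(v)$ be smooth and nondecreasing, with $S'$ of compact support. Stationarity of $\langle f|f|S(v)\rangle$ implies

$$
\langle|f|^3S'\rangle=-2\langle|f|\dot fS\rangle-\big\langle f|f|\,[(U'/\varepsilon-v)S'+TS'']\big\rangle\le C_S\,\varepsilon^{-3}. \tag{15}
$$

An overbar will denote the average over $x$ with weight $e^{-U/T}/z_-$. Let $g(x)$ be smooth and periodic with $\bar g=0$. Let $B(v)$ be either smooth with compact support or identically 1. We claim that $Bg$ has size $O_{B,g}(\varepsilon)$, with no second time derivatives.

Because $\bar g=0$, the equation $U'\Gamma-T\Gamma'=g$ has a smooth periodic solution $\Gamma$. Itô's formula for $u\Gamma B$ gives

$$
\begin{aligned}
Bg={}&\partial_u^*\big[u\Gamma'B-\Gamma B/\eta+\tau\eta\,\Xi\big]-\gamma\varepsilon\eta\,uv\Gamma'B
-\tau\eta\,\big(\partial_u^*(\Gamma B)\big)^{\boldsymbol\cdot}\\
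&+\sqrt{2T\tau}\,\Gamma B\,\dot W_0+\tau\eta\sqrt{2T}\,u\Gamma B'\,\dot W_1,
\end{aligned}
$$

where $\Xi=\Gamma[(U'/\varepsilon+f-v)B'+TB'']$. Taking $S'\ge1$ on the support of $B'$ in (15), we find $\|\Xi\|_3=O_{B,g}(1/\varepsilon)$. The product $uv\Gamma'B$ equals $\partial_u^*(v\Gamma'B)$ if $B$ has compact support, and $\partial_v^*(u\Gamma')$ if $B=1$. The claim now follows from (13).

Define a periodic function $\chi$ by $\chi'=1-e^{U/T}/z_+$ and $\bar\chi=0$. Direct calculation gives

$$
T\chi''-U'\chi'=-U',\qquad \overline{\chi'}=\overline{\chi'^2}=(\kappa-1)/\gamma .
$$

Itô's formula for $\chi+\eta u\chi'$ yields an exact expression for the force acting on particle 1 from the left:

$$
\frac{U'}\varepsilon-v+\sqrt{2T}\,\dot W_1=-\kappa v+\sqrt{2\kappa}\,(a_0+e). \tag{16}
$$

Here $a_0=\sqrt{T/\kappa}\,(\dot W_1+\sqrt\gamma\,\chi'\dot W_0)$ and, with $g=\chi'-\overline{\chi'}$,

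$$
\sqrt{2\kappa}\,e=-\gamma vg+\varepsilon^{-1}\partial_u^*(u\chi'')-\gamma\eta\,\partial_v^*(u\chi'')-\gamma\varepsilon\,\big(\chi+\eta\,\partial_u^*\chi'\big)^{\boldsymbol\cdot}.
$$

By (13) and the claim applied to $\chi$, the last three terms have size $O(\eta+\varepsilon)$.

For the first term take $B$ smooth, odd, and compactly supported, with $0\le B(v)/v\le1$ and $B(v)=v$ for $|v|\le K$. Then $v-B=\partial_v^*\Theta$, where

$$
\Theta(v)=\frac{e^{v^2/2T}}T\int_v^\infty[y-B(y)]\,e^{-y^2/2T}dy .
$$

This function is even and satisfies $0\le\Theta\le\min\{1,e^{(v^2-K^2)/2T}\}$. Splitting at $|v|=K/2$ and using $\langle v^2\rangle\le C$, we obtain $\|\Theta\|_3\le CK^{-2/3}$. Thus $vg=Bg+\partial_v^*(\Theta g)$ has size $O_K(\varepsilon)+O(K^{-2/3})$.

Given $0<\mu<1$, we choose $K$ large and then $\varepsilon,\eta$ small, so that $e$ has size at most $\mu$. We also apply the claim to $\chi'^2-\overline{\chi'^2}$ and take averages. Only the undifferentiated terms $\psi s_i$ contribute, so $\langle\chi'^2\rangle=\overline{\chi'^2}+O(\varepsilon)$. Taking $\varepsilon\le\mu$, we conclude that $a_0$ has the flat spectrum $T+O(\mu)$.

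*(iv) The energy flux.* Write $t=t_\kappa$ and $r=r_\kappa$, and use the same letters for the corresponding linear filters. The equations of the linear chain are tridiagonal, so

$$
t(\omega)=\text{const}\times\prod_{j=1}^{2N-1}(\omega-\varpi_j)^{-1}.
$$

Its damped eigenfrequencies satisfy $|\varpi_j|\le\Omega_0$, with $\Omega_0\ge1$ independent of the spacer. Comparing factor by factor gives

$$
|t(\omega)|\le(4\Omega_0/|\omega|)^3\,|t(\omega')|\qquad(|\omega'|\le\Omega_0,\ |\omega|\ge4\Omega_0). \tag{17}
$$

In particular,

$$
\int(1+\omega^4)|t|^2\,d\omega\le CG. \tag{18}
$$

The incoming and outgoing waves at the right end are $a_R=\sqrt{T_R}\,\dot W_N$ and $b=a_R-\sqrt2\,v_N$. Split $e=e_f+e_b+e_s$ into its forward-noise terms, backward-noise terms, and terms containing $s_i$. By (16), particles $1,\dots,N$ obey the linear equations with friction $\kappa$ and input $a_0+e$. This and (12) give two expressions for $b$:

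$$
b=y+te_f+te_b+te_s=\sqrt{T_R}\,\big(\dot{\widetilde W}_N-s_N\big),\qquad y\equiv ra_R+ta_0 . \tag{19}
$$

To handle white noise, we smooth every signal with a narrow normalized Gaussian in time. Let $(\cdot,\cdot)$ be the mean product of two smoothed signals, and $\|\cdot\|$ the associated norm. All bounds below are uniform in the smoothing width.

Let $F_N=q_{N-1}-q_N$. The equation of motion of particle $N$ gives $\|b\|^2-\|a_R\|^2=2(F_N,v_N)$. Also, $a_R$ and $a_0$ are uncorrelated. As the width tends to zero, therefore,

$$
\|b\|^2-\|a_R\|^2\to2J,\qquad \|y\|^2-\|a_R\|^2\to2G\,[T-T_R+O(\mu)]. \tag{20}
$$

Put $d=\mu(G+|J|)$. By (18), $\|te_f\|+\|te_b\|\le C\mu\sqrt G$. By (11), $\|s_i\|_2\le C\sqrt{|J|}$. The orthogonality noted in step (ii) then gives

$$
(y,te_f)=(ta_0,te_f)=O(d),\qquad (b,te_b)=-\sqrt{T_R}\,(s_N,te_b)=O(d). \tag{21}
$$

We next show that

$$
(y,te_s)=O(d),\qquad(\dot{\widetilde W}_N,te_s)=O(d). \tag{22}
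$$

Move the filter, the time derivatives, and the smoothing onto the first factor. Each term becomes $\langle\ell\,\psi s_i\rangle$. Here $\ell$ is a sum of stochastic integrals, each with a bounded adapted integrand multiplied by a deterministic kernel. By (18), these kernels have squared $L^2$ norm at most $CG$. The Burkholder–Davis–Gundy inequality gives $\|\ell\|_6\le C\sqrt G$. Hölder's inequality,

$$
|\langle\ell\,\psi s_i\rangle|\le\|\ell\|_6\,\|\psi\|_3\,\|s_i\|_2,
$$

then proves (22).

Taking the inner product of (19) with $te_s$, we find

$$
\|te_s\|^2\le\big(\sqrt{T_R}\,\|s_N\|_2+C\mu\sqrt G\big)\,\|te_s\|+Cd .
$$

With (11), this implies

$$
0\le\|te_s\|^2\le2J(1-T_R/T)+Cd . \tag{23}
$$

In particular $(te_f,te_s)=O(d)$. Now square the identity $b-te_b=y+te_f+te_s$ and use (21) and (22):

$$
\|b\|^2=\|y\|^2+\|te_s\|^2+O(d).
$$

Inserting (20) and the two bounds in (23), we obtain

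$$
G(T-T_R)-Cd\le J\le\frac T{T_R}\,G(T-T_R)+Cd .
$$

For small $\mu$ this forces $|J|\le CG$, and hence $d\le C\mu G$. A further decrease of $\mu$ gives (8). ∎

***Robustness of rectification.*** The lead needs no resonance tuning. Any periodic $U$ with $\kappa(T_+)$ near 1 and $\kappa(T_-)$ large will do, for all sufficiently small $\varepsilon$ and $\eta$. One example is the rotor potential $U_0\cos2\pi x$ with large $\gamma$ and $T_-\ll U_0\ll T_+/\sqrt\gamma$.

It remains to establish robustness against disorder. The $N^{-1/2}$ law for the mean current of a disordered chain is classical, as is the sensitivity of that current to the contacts [19–21]. We need almost sure bounds, including one on the second frequency moment.

*Proof of Theorem 2.* Let $\mathbb E$ denote the disorder average. Constants now depend only on the mass distribution. Consider the recurrence

$$
q_{j+1}=(2-m_j\omega^2)q_j-q_{j-1},\qquad1\le j\le N,
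$$

with auxiliary values $q_0$ and $q_{N+1}$. Let $Q$ be the unimodular matrix taking $(\omega q_1,\,q_1-q_0)$ to $(\omega q_N,\,q_{N+1}-q_N)$. Imposing unit friction at both ends gives

$$
|t_1|^2=\frac4{(Q_{11}+Q_{22})^2+(Q_{12}-Q_{21})^2}=\frac4{2+\|Q\|_{\rm HS}^2}. \tag{24}
$$

At small $\omega$ we use the standard phase variables [22]. Put

$$
\xi_j=m_j-\mathbb Em_2,\qquad 4\sin^2(k/2)=\omega^2\,\mathbb Em_2,\qquad\lambda=\omega^2/\sin k .
$$

Both $k$ and $\lambda$ are comparable to $\omega$. For a real solution, write $e^{ik}q_j-q_{j-1}=R_je^{i\theta_j}$. For $j\ge2$, the recurrence becomes

$$
\begin{aligned}
R_{j+1}^2/R_j^2&=1-\lambda\xi_j\sin2\theta_j+\lambda^2\xi_j^2\sin^2\theta_j,\\
\theta_{j+1}&=\theta_j+k+\lambda\xi_j\sin^2\theta_j+O(\lambda^2).
\end{aligned}\tag{25}
$$

The amplitude $R_j$ is uniformly comparable to the length of $(\omega q_j,\,q_j-q_{j-1})$. Hence $\|Q\|_{\rm HS}$ is comparable to the larger of the two growth factors $R(\omega)=R_{N+1}/R_2$ obtained from $\theta_2=0$ and $\theta_2=\pi/2$.

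Take $n$ frequencies $\omega_l\in(0,\Omega]$, pairwise separated by at least $\Delta\le\Omega$. We claim that, for $\alpha=\pm1$ and $n^2\Omega^2/\Delta$ below a fixed constant,

$$
\mathbb E\prod_lR(\omega_l)^\alpha\le2\exp\big\{(N-1)\,[\beta+Cn^4\Omega^4/\Delta]\big\}, \tag{26}
$$

where

$$
\beta=\frac{\alpha(\alpha+2)}{16}\,\mathbb E\xi_2^2\,\sum_l\lambda_l^2 .
$$

Let $\Pi$ be the product of the $n$ one-step factors $(R_{j+1}/R_j)^\alpha$. Condition on the current vector of phases $\theta$. Expanding (25) gives

$$
\mathbb E\,\Pi=1+\beta+P(\theta)+O(n^3\Omega^3).
$$

The trigonometric polynomial $P$ contains the harmonics $2\theta^{(l)}$ and $4\theta^{(l)}$, with coefficients $O(\omega_l^2)$. Its other harmonics are $2\theta^{(l)}\pm2\theta^{(l')}$ with $l\ne l'$, with coefficients $O(\omega_l\omega_{l'})$.

Solve $h(\theta)-h(\theta+k)=P(\theta)$ term by term. The divisors are at least $c\,\omega_l$ and $c\,|\omega_l\pm\omega_{l'}|$, respectively. The absolute values of the coefficients of $h$ therefore sum to $O(n^2\Omega^2/\Delta)$, and we may assume $|h|\le1/3$. Terms linear in $\xi_j$ average to zero, so for the updated phases $\theta'$,

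$$
\mathbb E[\Pi\,h(\theta')]=h(\theta+k)+O(n^4\Omega^4/\Delta).
$$

Consequently

$$
\mathbb E\big[\Pi\,(1+h(\theta'))\big]\le(1+h(\theta))\,(1+\beta+Cn^4\Omega^4/\Delta),
$$

and iteration proves (26).

Now choose

$$
\Omega=N^{-9/20},\qquad\Delta=N^{-2/3},\qquad n=\lceil2\log_2N\rceil .
$$

Then $n^2\Omega^2/\Delta\to0$ and $Nn^4\Omega^4/\Delta\to0$.

Suppose that a random function $0\le F\le M$ on a subinterval of $[0,\Omega]$ satisfies $\mathbb E\prod_lF(\omega_l)\le3\prod_lF_*(\omega_l)$ for all separated $n$-tuples, with $F_*$ deterministic. Each frequency excludes an interval of length at most $2\Delta$ for the others. The integral of $\prod_lF(\omega_l)$ over separated tuples is therefore at least $(\int F-2n\Delta M)_+^n$. By Markov's inequality,

$$
\int F\le2\int F_*+2n\Delta M \tag{27}
$$

except with probability $3\cdot2^{-n}\le3N^{-2}$. By the Borel–Cantelli lemma, (27) holds almost surely for all large $N$. We use it twice.

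First, let $F$ be the indicator of $R(\omega)>R_*$ on $[0,N^{-1/2}]$. By (26) with $\alpha=1$, we can take $F_*=C/R_*$. For a large constant $R_*$, (27) gives $\int F\le N^{-1/2}/4$ for each of the two initial phases. Thus $\|Q\|_{\rm HS}\le C$ on at least half of the interval, and (24) yields

$$
G(1)\ge cN^{-1/2}. \tag{28}
$$

Second, let $F=\omega^2|t_1|^2$ on $[0,\Omega]$, with $M=\Omega^2$. Since $|t_1|^2\le|t_1|\le C/R$, (26) with $\alpha=-1$ allows $F_*=C\omega^2e^{-cN\omega^2}$. Here $n\Delta M=o(N^{-3/2})$, so $\int F\le CN^{-3/2}$.

Higher frequencies contribute negligibly. Apply (26) with $n=1$, $\alpha=-1$, and both $\Delta$ and $\Omega$ replaced by $\omega$. This gives $\mathbb E|t_1|^2\le Ce^{-cN\omega^2}$ up to a fixed small frequency $\omega_0$.

For each $\omega>0$, Furstenberg's theorem applies to the product $Q_L$ of $L$ random transfer matrices [23]. It states that $L^{-1}\mathbb E\ln|Q_L\hat y|$ tends to a positive limit, uniformly over unit vectors $\hat y$. Hence $\sup_{\hat y}\mathbb E|Q_L\hat y|^{-a}<1$ for some $L$ and some small $a>0$. By continuity, this persists at nearby frequencies. Iteration over independent blocks and compactness give $\mathbb E|t_1|^2\le Ce^{-cN}$ on $[\omega_0,4\Omega_0]$. Equation (17) with $\omega'=\Omega_0$ covers the remaining tail.

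Altogether,

$$
\mathbb E\int_{N^{-9/20}}^\infty\omega^2|t_1|^2d\omega\le Ce^{-cN^{1/10}}.
$$

Another use of the Markov inequality and the Borel–Cantelli lemma shows that almost surely, for all large $N$,

$$
\int_0^\infty\omega^2|t_1|^2d\omega\le CN^{-3/2}. \tag{29}
$$

Equations (28) and (29) bound $A$. Splitting the integral for $G(1)$ at $N^{-1/2}$ and using (29) gives $G(1)\le CN^{-1/2}$. ∎

***Conclusions.*** A single nonlinear bond can turn a disordered harmonic chain into a nearly ideal thermal diode, with a rectification factor that stays large while both currents vanish as $N^{-1/2}$. For harmonic spacers, ballistic transport can thus be replaced by the weaker requirement that the number $A$ in (4) remain bounded.

The result has definite limits. Our lead differs from the $\phi^4$ leads of Ref. [5], and both of its particles touch the left bath. It is designed for the given pair of temperatures, so rectification at small bias does not conflict with linear response. Its parameters become demanding as $\delta$ or the bias decreases, and we have not optimized them.

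The proof also requires elastic scattering in the spacer, so it does not cover the Fermi–Pasta–Ulam spacer simulated in Ref. [5]. Long waves dominate conduction in that chain as well. It would be interesting to know whether a lead that switches its zero-frequency friction prevents the decay of rectification there.
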